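\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\title[The spectral norm of a random Toeplitz matrix]
{A halving argument for the spectral norm of a random Toeplitz matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meckes proved that an $n\times n$ Toeplitz matrix generated by
independent centered random variables has spectral norm of order
$\sqrt{n\log n}$, under suitable conditions on their distributions. We
give a short proof from first principles, with explicit constants. The
new part is the lower bound, where the theorem of Kashin and Tzafriri
is replaced by an induction based on the identity
$\max(\alpha,\beta)=\frac12(\alpha+\beta)+\frac12|\alpha-\beta|$.
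This argument uses only first moments of the entries.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Given independent real random variables $X_0,X_1,X_2,\dotsc$ and an
integer $n\ge2$, form the symmetric Toeplitz matrix
\[
T_n=\big[X_{|p-q|}\big]_{1\le p,q\le n},
\]
and write $\|T_n\|$ for its spectral norm. Bryc, Dembo, and Jiang
\cite[Remark 1.3]{BDJ} asked how fast $\|T_n\|$ grows. Meckes
\cite{Meckes} found the order to be $\sqrt{n\log n}$, without requiring
the $X_j$ to have a common distribution. Adamczak \cite{Adamczak} later
relaxed the tail conditions in the upper bounds, and Sen and Vir\'ag
\cite{SV} identified the limit of $\|T_n\|/\sqrt{n\log n}$ for
standardized entries with bounded moments of some order above $2$.

This paper reproves the three theorems of \cite{Meckes}, each under the
original hypotheses or weaker ones. Short proofs of the upper bounds
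are already known, and we include one. The difficulty lies in the lower
bound, and that is the part we simplify.

\medskip

For the upper bounds we assume that the $X_j$ are \emph{uniformly
subgaussian}: there is an $a>0$ such that
\begin{equation}\label{E:subgaussian}
\Prob\big[|X_j|\ge t\big]\le2e^{-at^2}
\quad\text{for all $j$ and all $t>0$.}
\end{equation}

\begin{thm}\label{T:upper}
If the $X_j$ are independent, have mean $0$, and satisfy
\eqref{E:subgaussian}, then for all $n\ge2$,
\[
\E\|T_n\|\le\frac{16}{\sqrt a}\sqrt{n\log n}.
\]
\end{thm}

\begin{thm}\label{T:limsup}
Under the hypotheses of Theorem \ref{T:upper},
\[
\limsup_{n\to\infty}\frac{\|T_n\|}{\sqrt{n\log n}}\le\frac{24}{\sqrt a}
\quad\text{almost surely.}
\]
\end{thm}

In \cite{Meckes} the almost sure bound is proved under either of two
assumptions on the centered variables $X_j$, and both imply
\eqref{E:subgaussian}. The first is $|X_j|\le A$, which gives
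\eqref{E:subgaussian} with $a=A^{-2}\log2$. The second is the
logarithmic Sobolev inequality
$\E[f^2(X_j)\log f^2(X_j)]\le2A\,\E f'(X_j)^2$ for smooth $f$ with
$\E f^2(X_j)=1$. By Herbst's theorem \cite[Theorem 5.3]{Ledoux}, this
gives \eqref{E:subgaussian} with $a=1/(2A)$. That neither assumption is
necessary was shown in \cite{Adamczak}.

\medskip

The lower bound needs no tail condition at all.

\begin{thm}\label{T:lower}
If the $X_j$ are independent and integrable, with $\E X_j=0$ and
$\E|X_j|\ge B>0$ for all $j$, then for all $n\ge2$,
\[
\E\|T_n\|\ge\frac{B}{40}\sqrt{n\log n}.
\]
\end{thm}

The version in \cite{Meckes} also assumes $\E X_j^2=1$. Its proof
bounds $\|T_n\|$ from below by the maximum of a random cosine
polynomial, as ours will, and then quotes a theorem of Kashin and
Tzafriri \cite{KT1,KT2}. The lower bounds in \cite{Adamczak} rest on
the same theorem. The method behind it combines a central limit theorem
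with error term and a second moment argument; see \cite{Grigoriev} for
an account. There are two other classical approaches to such maxima.
That of Salem and Zygmund \cite{SZ} for random signs, adapted to Hankel
forms by Masri and Tonge \cite{MT}, estimates exponential moments of
the polynomial at single points and at pairs of points, and again ends
with a second moment argument. The other applies Sudakov's minoration
for Gaussian coefficients and then transfers the result to other
distributions \cite{LT,MP}. The sharp lower bound of \cite{SV} uses an
invariance principle for moderate deviations.

Our proof needs no Gaussian variables, no exponential moments, and no
estimate for the probability of any event. We cut the polynomial into
about $\log n$ independent blocks and let a set of points play a
knockout tournament, revealing one block in each round. By Khintchine's
inequality, each round raises the expected score of its winners by at
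least a constant times $B\sqrt{n/\log n}$. Summing over the rounds
gives the theorem.

The idea of collecting one Khintchine gain from each of several blocks
appears in a lower bound for online learning due to Ben-David, P\'al,
and Shalev-Shwartz \cite{BPS}. There the functions are arranged in a
binary tree, those below a given edge agree on the corresponding block,
and one descends from the root. Cosines have no such structure. Working
upward from the leaves requires only that any two points be separated
on each block, and for cosines this follows from orthogonality.

\medskip

Theorems \ref{T:upper}--\ref{T:lower} are proved in Section
\ref{S:proofs}. Section \ref{S:remarks} treats Hankel matrices and the
other ensembles covered in \cite{Meckes}, and records two further uses
of the halving argument.

\bigskip
\section{Proofs}\label{S:proofs}

For the upper bounds we embed $T_n$ in a circulant matrix and estimate
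its eigenvalues one at a time. This argument is standard; see
\cite[Sections 1.1 and 2.2]{SV}, and see \cite[Section 4.4]{Tropp} for
an alternative based on matrix concentration. It uses the following
familiar fact.

\begin{prop}\label{T:mgf}
If $\E X=0$ and $\Prob[|X|\ge t]\le2e^{-at^2}$ for all $t>0$, then
$\E e^{sX}\le e^{4s^2/a}$ for all $s\in\R$.
\end{prop}

\begin{proof}
Integrating the tail gives
$\E e^{aX^2/2}\le1+2\int_0^\infty ate^{-at^2/2}\,dt=3$. Since
$|sX|\le s^2/a+aX^2/4$ and $X^2\le(2/a)e^{aX^2/4}$, Taylor's formula
yields
\[
\E e^{sX}\le1+\frac{s^2}{2}\,\E\big[X^2e^{|sX|}\big]
\le1+\frac{3s^2}{a}e^{s^2/a}\le e^{4s^2/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:upper} and \ref{T:limsup}]
Let $N=2n-1$. The matrix $T_n$ is the upper left corner of the
symmetric $N\times N$ circulant matrix with first row
$(X_0,X_1,\dotsc,X_{n-1},X_{n-1},\dotsc,X_1)$, whose eigenvalues are
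\[
\lambda_r=X_0+2\sum_{j=1}^{n-1}X_j\cos(2\pi jr/N),\qquad 0\le r<N.
\]
Hence $\|T_n\|\le\max_r|\lambda_r|$. The squares of the coefficients of
the $X_j$ in $\lambda_r$ sum to at most $4n$. Put
$s=\frac14\sqrt{a(\log n)/n}$. By independence and Proposition
\ref{T:mgf},
\[
\E e^{s\|T_n\|}
\le\sum_{r=0}^{N-1}\E\big[e^{s\lambda_r}+e^{-s\lambda_r}\big]
\le4n\,e^{16ns^2/a}=4n^2\le n^4.
\]
Jensen's inequality gives $\E\|T_n\|\le4s^{-1}\log n$, which is Theorem
\ref{T:upper}. Markov's inequality gives
$\Prob\big[\|T_n\|\ge6s^{-1}\log n\big]\le n^{-2}$, and Theorem
\ref{T:limsup} follows by the Borel--Cantelli lemma.
\end{proof}

\medskip

The lower bound takes two propositions. The first is the classical
$L^1$ Khintchine inequality, combined with the usual symmetrization.

\begin{prop}\label{T:Khintchine}
Let the $X_j$ be as in Theorem \ref{T:lower}. For any $s\in\R$ and any
finite sequence of real numbers $w_j$,
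\[
\E\Big|s+\sum_jw_jX_j\Big|
\ge\frac{B}{2\sqrt3}\Big(\sum_jw_j^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $(X_j')$ be an independent copy of $(X_j)$, and let
$(\varepsilon_j)$ be independent uniform signs, independent of both.
The variables $D_j=X_j-X_j'$ are independent and symmetric, and
$b_j=\E|D_j|\ge\E|X_j|\ge B$ by Jensen's inequality. The triangle
inequality and Jensen's inequality give
\[
2\,\E\Big|s+\sum_jw_jX_j\Big|\ge\E\Big|\sum_jw_jD_j\Big|
=\E\Big|\sum_j\varepsilon_jw_j|D_j|\Big|\ge\E|R|,
\]
where $R=\sum_j\varepsilon_jw_jb_j$. Expanding the fourth power shows
that $\E R^4\le3(\E R^2)^2$, and H\"older's inequality shows that
$(\E R^2)^3\le(\E|R|)^2\,\E R^4$. Therefore
$3(\E|R|)^2\ge\E R^2\ge B^2\sum_jw_j^2$.
\end{proof}

The second is the halving argument.

\begin{prop}\label{T:halving}
Let $M$ be a set with $2^k$ elements, and let $Y_0,\dotsc,Y_k$ be
independent random functions $M\to\R$ whose values are integrable with
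mean $0$. Suppose that
\begin{equation}\label{E:separation}
\E\big|s+Y_l(x)-Y_l(y)\big|\ge2\delta
\end{equation}
for all $1\le l\le k$, all distinct $x,y\in M$, and all $s\in\R$. Then
\[
\E\max_{x\in M}\sum_{l=0}^kY_l(x)\ge k\delta.
\]
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$ both sides vanish. For $k\ge1$, put
$S=Y_0+\dotsb+Y_{k-1}$ and $F=S+Y_k$. Split $M$ into two fixed halves
of equal size, and let $u$ and $v$ maximize $S$ on the respective
halves, with ties broken by a fixed ordering of $M$. By the induction
hypothesis, $\E S(u)$ and $\E S(v)$ are both at least $(k-1)\delta$.
Now
\[
\max_{x\in M}F(x)\ge\max\big(F(u),F(v)\big)
=\frac{F(u)+F(v)}{2}+\frac{|F(u)-F(v)|}{2}.
\]
Conditioning on $S$ fixes the distinct points $u,v$ and does not change
the distribution of $Y_k$. The first term on the right therefore has
conditional mean $\frac12(S(u)+S(v))$. The second has conditional mean
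at least $\delta$, by \eqref{E:separation} with $s=S(u)-S(v)$. Thus
$\E\max_MF\ge(k-1)\delta+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
For $n<8$ it is enough to note that $\|T_n\|\ge|X_0|$. For $n\ge8$, let
$k\ge1$ be the largest integer with $k2^{k+2}\le n$, and set
\[
m=2^{k+1},\qquad M=\{r/m: r=0,1,\dotsc,2^k-1\}.
\]
Then $km\le n/2$. As in \cite{Meckes}, test $T_n$ on the vectors
$v_x=(e^{2\pi ipx})_{p=1}^n\in\C^n$. For every $x$,
\[
\|T_n\|\ge F(x):=\frac1n\inprod{T_nv_x}{v_x}
=X_0+\sum_{j=1}^{n-1}2\Big(1-\frac jn\Big)X_j\cos(2\pi jx).
\]
For $1\le l\le k$, let $Y_l$ be the sum of the terms of $F$ with
$(l-1)m<j\le lm$, and let $Y_0$ be the sum of all remaining terms. These
functions are independent and have mean $0$.

Let $I$ be any set of $m$ consecutive integers. For an integer $t$, the
sum $\sum_{j\in I}\cos(2\pi jt/m)$ equals $m$ if $m$ divides $t$, and
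$0$ otherwise. For distinct $x,y\in M$, neither $x+y$ nor $x-y$ is an
integer. By the product formula for cosines, the vectors
$(\cos(2\pi jx))_{j\in I}$, $x\in M$, are therefore orthogonal, with
squared lengths at least $m/2$. So for distinct $x,y\in M$,
\begin{equation}\label{E:orthogonal}
\sum_{j\in I}\big[\cos(2\pi jx)-\cos(2\pi jy)\big]^2\ge m.
\end{equation}
The weights $2(1-j/n)$ are at least $1$ for $j\le km$. Hence
Proposition \ref{T:Khintchine} gives \eqref{E:separation} with
$\delta=B\sqrt{m/48}$, and Proposition \ref{T:halving} gives
\[
\E\|T_n\|\ge\E\max_{x\in M}F(x)\ge B\sqrt{\frac{k\cdot km}{48}}.
\]
Finally, the maximality of $k$ implies
$n<(k+1)2^{k+3}\le8km\le2^{5k}$. Thus $km>n/8$ and $k>\frac14\log n$,
and the theorem follows because $48\cdot8\cdot4<40^2$.
\end{proof}

\bigskip
\section{Extensions and further remarks}\label{S:remarks}

\subsection{Related ensembles}
As noted in \cite{Meckes}, the three theorems persist, with other
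constants, for nonsymmetric, complex, Hermitian, symmetric circulant,
and palindromic Toeplitz matrices. In the complex cases the real and
imaginary parts of the entries are taken to be independent, and the
hypotheses are imposed on each. Hankel matrices are included as well,
since reversing their rows preserves the norm and produces a
nonsymmetric Toeplitz matrix. The proofs above carry over as follows.

Every $n\times n$ Toeplitz matrix $[z_{p-q}]$ is a corner of a circulant
matrix of order $N=2n-1$. That matrix is normal, with eigenvalues
$\sum_{|j|<n}z_je^{2\pi ijr/N}$. In all the ensembles listed, each
independent variable occurs on at most four diagonals. The real and
imaginary parts of the eigenvalues are thus linear combinations of
$O(n)$ independent variables with bounded coefficients, and the proof
of Theorems \ref{T:upper} and \ref{T:limsup} applies to these $2N$ real
quantities.

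For the lower bound, let $U=[X_{p-q}]$ be real and nonsymmetric. Then
$2\|U\|\ge\|U+U^{\mathsf T}\|$, and Theorem \ref{T:lower} applies to
$U+U^{\mathsf T}$ because $\E|X_j+X_{-j}|\ge\E|X_j|$. The complex cases
reduce to the real ones, since taking the real part of every entry does
not increase the norm.

In the symmetric circulant and palindromic cases, $X_{h-j}=X_j$ with
$h=n$ and $h=n-1$ respectively. We may assume $n\ge16$. Take $k$
maximal with $k2^{k+3}\le n$, so that $km\le n/4$. For $1\le j\le km$,
the coefficient of the free variable $X_j$ in $F(x)$ has the form
\[
\alpha_j\cos(2\pi jx)+\beta_j\cos(2\pi(h-j)x),
\qquad\alpha_j\ge\tfrac32,\quad0\le\beta_j\le1.
\]
Group the terms of $F$ into blocks according to the free variables. By
periodicity, the left side of \eqref{E:orthogonal} does not depend on
$I$. The triangle inequality then shows that the coefficient vector of
$Y_l(x)-Y_l(y)$ has length at least $\frac12\sqrt m$, and the proof
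concludes as before.

\subsection{On the hypotheses}
For $n\ge8$, the proof of Theorem \ref{T:lower} bounds the expectation
of the largest eigenvalue of $T_n$, and it uses the condition
$\E|X_j|\ge B$ only for $1\le j\le n/2$. This condition cannot be
replaced by $\E X_j^2=1$. Indeed $\E\|T_n\|\le2\sum_{j<n}\E|X_j|$, and
the sum can stay bounded for centered variables of variance $1$. In
Theorem \ref{T:upper}, on the other hand, bounded variances are enough
for a bound of order $\sqrt{n\log n}$; see \cite[Theorem 4]{Adamczak}.

\subsection{Other random processes}
With the weights $2(1-j/n)$ replaced by $1$, the proof of Theorem
\ref{T:lower} shows under the same hypotheses that
\[
\E\sup_{0\le x\le1}\Big|\sum_{j=1}^nX_j\cos(2\pi jx)\Big|
\ge\frac{B}{40}\sqrt{n\log n}\qquad(n\ge8).
\]
For random signs this is the lower bound of Salem and Zygmund
\cite{SZ}, in expectation and up to the constant.

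Proposition \ref{T:halving} also yields Sudakov's minoration
\cite[Theorem 3.18]{LT}. Let $G$ be a centered Gaussian process on
$2^k$ points, $k\ge1$, with $\E(G(x)-G(y))^2\ge d^2$ for $x\ne y$. Take
$Y_0=0$, and let $Y_1,\dotsc,Y_k$ be independent copies of $G/\sqrt k$,
so that their sum is distributed as $G$. Since $\E|s+D|\ge\E|D|$ for
symmetric $D$, condition \eqref{E:separation} holds with
$\delta=d/\sqrt{2\pi k}$. Hence $\E\max_xG(x)\ge d\sqrt{k/(2\pi)}$.

\end{document}
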